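# Level sets of series of iterates of inner functions: full dimension and exact Hausdorff gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an inner function fixing the origin which is not a rotation, and let $a_n\to0$ with $\sum|a_n|=\infty$. We prove that for every $w\in\mathbb C$ the series $\sum a_nf^n$ converges to $w$ on a set of Hausdorff dimension one in every arc of the circle. Kakaroumpas and Soler i Gibert obtained dimension one for finite Blaschke products. For finite Blaschke products we also find the precise size of the level sets, under mild regularity assumptions. They obey a zero–infinity law when $\sum|a_n|^2=\infty$, and have positive and finite measure in an explicit gauge when $\sum|a_n|^2<\infty$. We also answer a question of Kakaroumpas and Soler i Gibert on square summable coefficients.

## 1. Introduction

Throughout, $f$ is an inner function on the unit disc $\mathbb D$ with $f(0)=0$ which is not a rotation. We write $f^n$ for its $n$-th iterate, with $f^0=\mathrm{id}$, and $m$ for normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$.

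Call $\xi\in\mathbb T$ *regular* if every $f^n$ has a radial limit $f^n(\xi)$ of modulus one. Almost every point is regular, and every point is regular if $f$ is a finite Blaschke product. Given complex numbers $a_n$, put
$$S_N=\sum_{n=1}^Na_nf^n,\qquad A(w)=\{\xi\in\mathbb T:\ \xi\text{ is regular and }S_N(\xi)\to w\}.$$
The sets $A(w)$ are Borel.

A *gauge* is a positive function $\varphi$ on $(0,1)$ with $\varphi(0+)=0$. We always write $\varphi(t)=t\psi(t)$. The Hausdorff measure $\mathcal H^\varphi$ is defined from the sums $\sum\varphi(m(J_i))$ over covers by short arcs $J_i$.

### Known results

Suppose that $f$ is a **finite Blaschke product**, $a_n\to0$ and $\sum|a_n|=\infty$. Donaire and Nicolau [DN] proved that $A(w)\neq\emptyset$ for all $w$, in analogy with the Paley–Weiss theorem on lacunary series [We]. Kakaroumpas and Soler i Gibert [KS] proved that $\dim A(w)=1$. This is the best previous result that I know of.

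The paper [KS] also considers gauges with $\varphi(t)=o(t^s)$ for all $s<1$. It proves $\mathcal H^\varphi(A(w))>0$ under a sparseness condition on $(a_n)$, which excludes sequences such as $n^{-\alpha}$. For each such gauge it also gives an example, with $f(z)=z^\nu$ and $\sum|a_n|^2=\infty$, in which every $A(w)$ is $\mathcal H^\varphi$-null. It asks whether such examples exist with $\sum|a_n|^2<\infty$.

For **general inner functions**, Nicolau [Ni] proved that the series converges almost everywhere if $(a_n)\in\ell^2$, and almost nowhere otherwise. He also proved that the sum is unbounded on every arc if $(a_n)\in\ell^2\setminus\ell^1$. To my knowledge, even the statement that every $A(w)$ is nonempty was not known in this generality. Related dimension results are due to Beyer [Be] for Rademacher series, and to Makarov [Ma] and Rohde [Ro] for Bloch functions.

### New results

**Theorem 1.** *Let $f$ be any inner function with $f(0)=0$ which is not a rotation. If $a_n\to0$ and $\sum|a_n|=\infty$, then $\dim(A(w)\cap I)=1$ for every $w\in\mathbb C$ and every nondegenerate arc $I$.*

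The next two theorems replace dimension by sharp statements about Hausdorff measures.

**Theorem 2.** *Suppose that $a_n\to0$ and $V_N:=\sum_{n\le N}|a_n|^2\to\infty$. Let $\varphi$ be a gauge with $\psi$ nonincreasing and $\psi(0+)=\infty$. Assume that $V_{2N}=O(V_N)$, or that $\log\psi(t^2)=O(\log\psi(t))$ as $t\to0$. Consider the condition*
$$\lim_{N\to\infty}\frac{\log\psi(e^{-N})}{V_N}=\infty.\tag{1.1}$$

*(a) If (1.1) holds, then $A(w)\cap I$ has non-$\sigma$-finite $\mathcal H^\varphi$-measure for every $w$ and every nondegenerate arc $I$.*

*(b) If (1.1) fails and $f$ is a finite Blaschke product, then $\mathcal H^\varphi\big(\bigcup_wA(w)\big)=0$.*

**Theorem 3.** *Suppose that the tails $r_N^2:=\sum_{n>N}|a_n|^2$ are finite and positive, and that*
$$N|a_N|^2=O(r_N^2).\tag{1.2}$$
*Let $\varphi(t)=t/r^2_{\lceil\log(1/t)\rceil}$. Then the distribution of $F=\sum a_nf^n$ under $m$ has a continuous density $p$ on $\mathbb C$. With constants $c,C>0$ independent of $w$, the following hold.*

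*(a) $\mathcal H^\varphi(A(w))\ge c\,p(w)$ for every $w$.*

*(b) If $\sum|a_n|=\infty$, then $p(w)>0$ for every $w$.*

*(c) If $f$ is a finite Blaschke product, then $\mathcal H^\varphi(A(w))\le C\,p(w)$ for every $w$.*

For example, let $f$ be a finite Blaschke product and $|a_n|\asymp n^{-\alpha}$. The following then holds for every $w$, with $\psi$ as in Theorem 2.

| Exponent | Size of $A(w)$ |
|---|---|
| $0<\alpha<1/2$ | $\mathcal H^\varphi=\infty$ if $\log\psi(t)/(\log\frac1t)^{1-2\alpha}\to\infty$, and $\mathcal H^\varphi=0$ otherwise |
| $\alpha=1/2$ | $\mathcal H^\varphi=\infty$ if $\log\psi(t)/\log\log\frac1t\to\infty$, and $\mathcal H^\varphi=0$ otherwise |
| $1/2<\alpha\le1$ | $0<\mathcal H^\varphi<\infty$ for $\varphi(t)=t(\log\frac1t)^{2\alpha-1}$ |

In particular, every level set of $\sum\xi^{2^n}/n$ has positive and finite measure in the gauge $t\log(1/t)$. The lower bounds in Theorems 2 and 3 hold for all inner $f$. The upper bounds are claimed only for finite Blaschke products.

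The last theorem answers the question in [KS]: square summability alone does not allow any better gauge.

**Theorem 4.** *Let $f$ be a finite Blaschke product as above, and let $\varphi$ be a gauge with $\varphi(t)=o(t^s)$ for every $s<1$. There is a nonincreasing sequence with $0<a_n\le1/n$ and $\sum a_n=\infty$ such that $\mathcal H^\varphi(A(w))=0$ for every $w$.*

### Method and credits

The constructions in [DN, KS] use nested arcs on which the iterates have bounded distortion. A general inner function may be discontinuous at every point of $\mathbb T$, so such arcs need not exist. We work inside the disc instead. We condition Brownian motion between the level sets $\{|f^N|=1/2\}$, and recover boundary values by Lindelöf's theorem. For Theorem 3 we prove a local limit theorem and use Doob's $h$-transform.

Several ingredients come from earlier work.

- Cutting the series where the coefficients are small is an idea of Weiss [We], also used in [DN, KS].
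- The reverse martingale decomposition (2.3) is taken from Chen, Fu, Lin and Qiu [CFLQ].
- Lemma 5(b) is a form of [Ni, Lemma 3.3].
- The covering argument for Theorem 2(b) follows the idea of [KS, §5], which goes back to [Ma].
- The spectral gap in Section 6 is due to Ivrii and Urbański [IU]. We reprove the version we need and combine it with Nagaev's perturbation method.

## 2. Preliminaries

Put
$$\lambda=|f'(0)|<1,\qquad\kappa=\frac{2+\lambda}3,\qquad q=\kappa^{1/8},\qquad b_N=\sum_{n=1}^N|a_n|q^{N-n}.$$
Note that $|a_N|\le b_N$, and that $b_N\to0$ if $a_n\to0$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $f$ and may change from line to line.

Let $\omega_z=P_z\,m$ be harmonic measure at $z$. We use the standard facts that boundary values of inner functions compose almost everywhere, and that $f^n$ pushes $\omega_z$ forward to $\omega_{f^n(z)}$. In particular $f$ preserves $m$.

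The Schwarz–Pick lemma applied to $f(z)/z$ gives
$$|f(z)|\le|z|\frac{|z|+\lambda}{1+\lambda|z|}\le|z|.\tag{2.1}$$
Hence $1-|f(z)|\ge(1-|z|)\frac{1+|z|}{1+\lambda|z|}\ge(1-|z|)/\kappa$ for $|z|\ge1/2$. So if $|f^N(z)|=1-\delta\ge1/2$ and $0\le n\le N$, then
$$1-|f^n(z)|\le\delta\kappa^{N-n},\qquad\int|f^n-f^n(z)|^2\,d\omega_z=1-|f^n(z)|^2\le2\delta\kappa^{N-n}.\tag{2.2}$$

### 2.1. Martingale estimates

Let $\beta=\overline{f'(0)}$, $Y=\mathrm{id}-\beta f$ and $Y_n=Y\circ f^n$. For $k\in\mathbb Z$, the integral $\int\xi\,(\overline{f(\xi)})^k\,dm(\xi)$ equals $\beta$ if $k=1$ and $0$ otherwise. Thus $\mathbb E_m[Y\mid\sigma(f)]=0$, and the $Y_n$ are reverse martingale differences for the decreasing $\sigma$-algebras $\sigma(f^n)$. They satisfy $1-\lambda\le|Y_n|\le2$ and $\|Y_n\|_2^2=1-\lambda^2$.

For $v=(v_n)_{n\ge1}\in\ell^2$, define $\tilde v_0=0$ and $\tilde v_n=v_n+\beta\tilde v_{n-1}$. Then $\frac12\|v\|\le\|\tilde v\|\le\|v\|/(1-\lambda)$, both in $\ell^2$ and in $\ell^\infty$, and
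$$T_N:=\sum_{n=1}^Nv_nf^n=\sum_{n=1}^N\tilde v_nY_n+\beta\tilde v_Nf^{N+1}.\tag{2.3}$$
So $T_N$ converges in $L^2(m)$ to $T=\sum\tilde v_nY_n$, and
$$\|T\|_2^2=(1-\lambda^2)\|\tilde v\|_2^2\asymp\|v\|_2^2.\tag{2.4}$$

**Lemma 5.** *Let $s=\|v\|_2$.*

*(a) $m\{\sup_N|T_N|>xs\}\le Ce^{-cx^2}$ for all $x>0$.*

*(b) $m\{\operatorname{Re}T\ge c_0s\}\ge c_0$ for some $c_0=c_0(f)\in(0,1)$.*

*(c) If $\|v\|_\infty\le\varepsilon$, then $m\{\sup_N|T_N|\le\varepsilon\}\le2e^{-cs^2/\varepsilon^2}$.*

*Proof.* For fixed $N$, the sums $Z_j=\sum_{N-j<n\le N}\tilde v_nY_n$, $0\le j\le N$, form a martingale. Part (a) follows from (2.3) and the maximal Azuma–Hoeffding inequality, on letting $N\to\infty$.

(b) Let $X=\operatorname{Re}T$. Since $\int T\,dm=\int T^2dm=0$, we have $\mathbb EX=0$ and $\mathbb EX^2=\frac12\|T\|_2^2\asymp s^2$. By (a), $\mathbb EX^4\le Cs^4$. Hölder's inequality gives $\mathbb EX_+=\frac12\mathbb E|X|\ge cs$. Now apply the Paley–Zygmund inequality to $X_+$.

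(c) Put $\varepsilon'=2\varepsilon/(1-\lambda)$. The increments of $Z$ have modulus at most $\varepsilon'$. On the event in question, (2.3) gives $|Z_j|\le\varepsilon'$ for all $j$.

Split the time range into consecutive intervals on each of which $(1-\lambda)^2\sum|\tilde v_n|^2$ lies in $[18\varepsilon'^2,19\varepsilon'^2]$, and a remainder with a smaller sum. There are at least $c\varepsilon^{-2}\sum_{n\le N}|\tilde v_n|^2-1$ full intervals.

On a full interval starting at time $i$, stop $Z-Z_i$ when its modulus first exceeds $2\varepsilon'$. The stopped martingale is bounded by $3\varepsilon'$. So, given the past, the sum of the squared moduli of its increments has expectation at most $9\varepsilon'^2$. If no stop occurs, that sum is at least $18\varepsilon'^2$. The conditional probability of no stop is therefore at most $1/2$. Multiply these bounds and let $N\to\infty$. ∎

### 2.2. Brownian motion and level sets

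Let $B$ be Brownian motion started at $z\in\mathbb D$, with exit time $\tau$ from $\mathbb D$. Then $B_\tau$ has law $\omega_z$. Each $f^n(B_t)$, $0\le t\le\tau$, is a continuous bounded martingale whose final value is the radial boundary value $f^n(B_\tau)$; see [Du].

If $|f^N(z)|\le\rho<1$, then $B$ hits $\{|f^N|=\rho\}$ before time $\tau$, because $f^N$ is inner. Let $\Pi_{N,\rho}(z,\cdot)$ be the law of the first hitting point. The strong Markov property gives
$$\omega_z=\int\omega_{z'}\,\Pi_{N,\rho}(z,dz').\tag{2.5}$$
Write $\Gamma_N=\{z\in\mathbb D:|f^N(z)|=1/2\}$ and $\Pi_N=\Pi_{N,1/2}$.

If $\nu$ is a probability measure on $\mathbb D$ with $\int\omega_z\,d\nu(z)=\omega_{z_0}$, then
$$\nu\{z:|z-\eta|\le t\}\le\frac{Ct}{1-|z_0|}\qquad(\eta\in\mathbb T,\ t>0).\tag{2.6}$$
Indeed, for each such $z$ the arc $\{\xi\in\mathbb T:|\xi-\eta|\le3t\}$ has $\omega_z$-measure at least an absolute constant, while its $\omega_{z_0}$-measure is at most $Ct/(1-|z_0|)$.

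Call a path starting at $z$ *$(M,K)$-tame* if along it
$$|f^n-f^n(z)|<Kq^{M-n}\qquad\text{for all }0\le n\le M.$$
Say that $z'$ is *$(M,K)$-linked* to $z$ if some $(M,K)$-tame path in $\mathbb D$ runs from $z$ to $z'$. This is an open condition on the pair $(z,z')$. For $z\in\Gamma_M$, Doob's maximal inequality and (2.2) give
$$\mathbb P_z\big((B_t)_{t\le\tau}\text{ is not }(M,K)\text{-tame}\big)\le K^{-2}\sum_{j\ge0}(\kappa/q^2)^j=CK^{-2}.\tag{2.7}$$

**Lemma 6.** *Let $N_0<N_1<\cdots$ and $z_k\in\Gamma_{N_k}$. Suppose that $z_{k+1}$ is $(N_k,K_k)$-linked to $z_k$ for all $k$, and that $\sum K_kq^{N_k}<\infty$. Then $z_k$ converges to a regular point $\xi$, and*
$$|f^n(\xi)-f^n(z_k)|\le\sum_{j\ge k}K_jq^{N_j-n}\qquad(0\le n\le N_k).$$

*Proof.* Concatenate the tame paths into one curve. Every $f^n$ converges along this curve, and the limit obeys the stated bound. By (2.2) the limit has modulus one. The case $n=0$ shows that the curve ends at a point $\xi\in\mathbb T$. By Lindelöf's theorem [Ru, Theorem 12.10], a bounded analytic function with a limit along a curve ending at $\xi$ has the same radial limit at $\xi$. ∎

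## 3. Steering the partial sums

Fix $w\in\mathbb C$, integers $1\le N_0<N_1<\cdots$, and $z_0\in\Gamma_{N_0}$. Put
$$s_k=\Big(\sum_{N_k<n\le N_{k+1}}|a_n|^2\Big)^{1/2},\qquad e_k=b_{N_k}+b_{N_{k+1}}.$$
The next proposition moves the sum towards $w$ by about $s_k$ in the $k$-th block. The cost in probability is a constant factor per block, whatever the length of the block.

**Proposition 7.** *There are constants $p_0,c_1\in(0,1)$ and $C_1$, depending only on $f$, and a Markov chain $z_k\in\Gamma_{N_k}$ converging almost surely to a regular point $\xi$, with the following properties. Put $x_k=S_{N_k}(z_k)$ and $D_k=|w-x_k|$. Almost surely, for all $k$:*

*(i) $|\xi-z_k|\le C_1q^{N_k}$.*

*(ii) $|x_{k+1}-x_k|\le C_1(s_k+e_k)$, and $|S_N(\xi)-x_k|\le C_1(s_k+e_k)$ for $N_k\le N\le N_{k+1}$.*

*(iii) If $D_k>C_1(s_k+e_k)$, then $D_{k+1}\le D_k-c_1s_k+C_1e_k$.*

*Moreover, the law $\mu$ of $\xi$ satisfies:*

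*(iv) $\mu(J)\le C(z_0)\,p_0^{-k}\,m(J)$ for every $k$ and every arc $J$ with $m(J)\ge q^{N_k}$.*

*Proof.* Write $M=N_k$ and $N=N_{k+1}$. For $z\in\Gamma_M$, let $\theta$ be the unit vector in the direction of $w-S_M(z)$, with $\theta=1$ if this is zero. Let $G_k(z)$ be the set of $z'\in\Gamma_N$ that are $(M,K)$-linked to $z$ and satisfy
$$\max_{M\le j\le N}|(S_j-S_M)(z')|\le K(s_k+b_N),\qquad\operatorname{Re}\big[\bar\theta(S_N-S_M)(z')\big]\ge c_0s_k-Kb_N.\tag{3.1}$$
These are Borel conditions on $(z,z')$. We claim that for a large $K=K(f)$,
$$\Pi_N(z,G_k(z))\ge p_0:=c_0/6.\tag{3.2}$$

Start $B$ at $z$, and let $z'$ be its first point on $\Gamma_N$. The law of $f^M(B_\tau)$ has density between $1/3$ and $3$ with respect to $m$. So by Lemma 5(b), the event
$$\operatorname{Re}\big[\bar\theta(S_N-S_M)(B_\tau)\big]\ge c_0s_k$$
has probability at least $c_0/3$. By Lemma 5(a), (2.7) and the strong Markov property, each of the following fails with probability at most $CK^{-2}$:

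- $\max_{M\le j\le N}|(S_j-S_M)(B_\tau)|\le Ks_k$;
- the whole path is $(M,K)$-tame;
- the part of the path from $z'$ onwards is $(N,K)$-tame.

For large $K$, all four events hold together with probability at least $c_0/6$. The last event gives $\sum_{n\le N}|a_n||f^n(B_\tau)-f^n(z')|\le Kb_N$. So on their intersection $z'\in G_k(z)$, which proves (3.2).

Define the chain by choosing $z_{k+1}$ according to $\Pi_{N_{k+1}}(z_k,\cdot)$ conditioned on $G_k(z_k)$. By Lemma 6 it converges to a regular point $\xi$, and
$$|f^n(\xi)-f^n(z_k)|\le\frac K{1-q}\,q^{N_k-n}\qquad(0\le n\le N_k).\tag{3.3}$$
The case $n=0$ is (i).

Linking gives $|S_M(z_{k+1})-S_M(z_k)|\le Kb_M$. Together with (3.1), this shows that $\Delta=x_{k+1}-x_k$ satisfies
$$|\Delta|\le K(s_k+e_k),\qquad\operatorname{Re}(\bar\theta\Delta)\ge c_0s_k-Ke_k.$$
By (3.3), $|S_j(\xi)-S_j(z_{k+1})|\le Kb_N/(1-q)$ for all $j\le N$. These estimates and (3.1) give (ii).

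If $D_k>0$, then
$$D_{k+1}=|D_k-\bar\theta\Delta|\le D_k-\operatorname{Re}(\bar\theta\Delta)+\frac{|\Delta|^2}{2D_k}.$$
If $C_1\ge K^2/c_0$ and $D_k>C_1(s_k+e_k)$, the last term is at most $\frac{c_0}2(s_k+e_k)$. This gives (iii) with $c_1=c_0/2$ and $C_1$ large.

By (3.2), the law of $z_k$ is at most $p_0^{-k}\nu_k$, where $\nu_k$ is its law for the unconditioned chain. By (2.5), the estimate (2.6) applies to $\nu_k$. If $\xi\in J$ and $m(J)\ge q^{N_k}$, then (i) puts $z_k$ within $Cm(J)$ of the centre of $J$. This proves (iv). ∎

**Lemma 8.** *Suppose that $a_n\to0$, $s_k\to0$ and $\sum s_k=\infty$. Suppose also that for some sequence $\varepsilon_i\ge0$ tending to zero,*
$$C_1\sum_{k=i}^{j-1}e_k\le\frac{c_1}2\sum_{k=i}^{j-1}s_k+\varepsilon_i\qquad(i<j).\tag{3.4}$$
*Then almost surely $\xi\in A(w)$, and $D_k\le C_1(s_k+e_k)$ for infinitely many $k$.*

*Proof.* Call $k$ *near* if $D_k\le C_1(s_k+e_k)$. If no index in $[i,j)$ is near, then (iii) and (3.4) give
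$$D_j\le D_i-\frac{c_1}2\sum_{k=i}^{j-1}s_k+\varepsilon_i.$$
Since $\sum s_k=\infty$, there are infinitely many near indices.

For large $j$, let $i-1$ be the last near index before $j$. Then $i\to\infty$ as $j\to\infty$, and by (ii),
$$D_j\le D_i+\varepsilon_i\le2C_1(s_{i-1}+e_{i-1})+\varepsilon_i\to0.$$
So $x_k\to w$, and (ii) gives $S_N(\xi)\to w$. ∎

## 4. Proofs of Theorems 1 and 2(a)

Given an arc $I$, fix a regular point $\eta$ in its interior. The radius ending at $\eta$ meets $\Gamma_{N_0}$ at some point $z_0$, and $|z_0-\eta|\le\kappa^{N_0}$ by (2.2). We start the chain there. By (i), $\xi\in I$ almost surely once $N_0$ is large enough.

**Proof of Theorem 1.** Let $L$ and $k_0$ be large integers. Choose $N_k$ to minimise $b_N$ over the $L$ integers in the window
$$[\,2(k+k_0)L,\ 2(k+k_0)L+L\,).$$
Then $N_k\ge kL$ and $N_{k+1}-N_k\le3L$. So $s_k\to0$ and $\sum_{N_k<n\le N_{k+1}}|a_n|\le\sqrt{3L}\,s_k$. In particular $\sum s_k=\infty$.

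Since $b_{N_k}$ is at most the average of $b_N$ over its window,
$$\sum_{k=i}^{j-1}e_k\le b_{N_i}+b_{N_j}+\frac2L\sum_{N_i<N\le N_j}b_N.$$
From $b_N=q^{N-N_i}b_{N_i}+\sum_{N_i<n\le N}|a_n|q^{N-n}$ we get
$$\sum_{N_i<N\le N_j}b_N\le\frac1{1-q}\Big(b_{N_i}+\sqrt{3L}\sum_{k=i}^{j-1}s_k\Big).$$
Therefore
$$\sum_{k=i}^{j-1}e_k\le\frac C{\sqrt L}\sum_{k=i}^{j-1}s_k+C\sup_{N\ge N_i}b_N.$$
So (3.4) holds for all large $L$, and Lemma 8 gives $\mu(A(w)\cap I)=1$.

For an arc $J$, apply (iv) with $k=\lceil\log m(J)/(L\log q)\rceil$. This gives
$$\mu(J)\le C(z_0)\,p_0^{-1}\,m(J)^{1-C/L},$$
where the constant in the exponent depends only on $f$. By the mass distribution principle, $\dim(A(w)\cap I)\ge1-C/L$. Let $L\to\infty$. ∎

For Theorem 2, first note that **condition (1.1) is unchanged if $e^{-N}$ is replaced by $\rho^N$, for any fixed $\rho\in(0,1)$.** Since $\psi$ is monotone, it is enough to pass from $\rho^2$ to $\rho$. Under the first regularity assumption, use $\psi(\rho^N)\ge\psi(\rho^{2\lfloor N/2\rfloor})$ and $V_N=O(V_{\lfloor N/2\rfloor})$. Under the second, use $\log\psi(\rho^{2N})=O(\log\psi(\rho^N))$.

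**Proof of Theorem 2(a).** For large $N$ put
$$\delta_N=\sup_{n\ge N}\Big(b_n+\frac{V_n}{\log\psi(q^n)}\Big)^{1/4}.$$
This sequence is positive and nonincreasing, and tends to zero. Take $N_0$ large, and let $N_{k+1}$ be the least $N$ with $V_N-V_{N_k}\ge\delta_{N_k}^2$. Then
$$\delta_{N_k}\le s_k\le2\delta_{N_k},\qquad e_k\le2\delta_{N_k}^4\le2\delta_{N_0}^3s_k.$$
So $s_k\to0$, and (3.4) holds with $\varepsilon_i=0$. Also $\sum s_k^2=\infty$, hence $\sum s_k=\infty$. Lemma 8 gives $\mu(A(w)\cap I)=1$.

We have $k\delta_{N_k}^2\le V_{N_k}\le\delta_{N_k}^4\log\psi(q^{N_k})$, so $k=o(\log\psi(q^{N_k}))$. Let $J$ be an arc of length $t$, with $q^{N_{k+1}}\le t<q^{N_k}$. By (iv) and the monotonicity of $\psi$,
$$\mu(J)\le C(z_0)\,p_0^{-k-1}\,t\le t\,\psi(t)^{o(1)}=o(\varphi(t))\qquad(t\to0).$$
Thus $\mu$ vanishes on every set of finite $\mathcal H^\varphi$-measure, and so $A(w)\cap I$ is not $\sigma$-finite. ∎

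## 5. Proofs of Theorems 2(b) and 4

Let $f$ be a finite Blaschke product. Fix an integer $\Lambda\ge4\pi\max_{\mathbb T}|f'|$, and partition $\mathbb T$ into a family $\mathcal D_N$ of $\Lambda^N$ equal arcs. Since $\max_{\mathbb T}|f'|\ge\deg f\ge2$, the chain rule gives
$$\sum_{n=1}^N|f^n(\xi)-f^n(\xi')|\le1\qquad(\xi,\xi'\in J\in\mathcal D_N).\tag{5.1}$$
Call $\sum\varphi(m(J))$ the *cost* of a family of arcs. A subfamily of $\mathcal D_N$ whose union lies in a set $E'$ has cost at most $\psi(\Lambda^{-N})\,m(E')$.

**Proof of Theorem 2(b).** Since (1.1) fails, there is $R$ with $\psi(\Lambda^{-N})\le e^{RV_N}$ for infinitely many $N$. Fix $\varepsilon>0$. For each $M$ with $\sup_{n>M}|a_n|\le\varepsilon$, let
$$E_M=\Big\{\sup_{n>M}|S_n-S_M|\le\varepsilon\Big\}.$$
Every point where the series converges lies in one of these sets.

By (5.1), $\max_{M<n\le N}|S_n-S_M|\le2\varepsilon$ on every arc of $\mathcal D_N$ that meets $E_M$. By Lemma 5(c), these arcs have cost at most
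$$2\psi(\Lambda^{-N})\exp\big(-c(V_N-V_M)/\varepsilon^2\big).$$
Choose $\varepsilon$ so that $c/\varepsilon^2>R$. The cost then tends to zero along a subsequence, so $\mathcal H^\varphi(E_M)=0$ for each $M$. ∎

**Proof of Theorem 4.** Let $N_0=0$, $N_1=1$ and $\varepsilon_0=1$. We choose integers $N_{k+1}\ge2N_k$ inductively and put $a_n=1/N_k$ for $N_{k-1}<n\le N_k$. Any such sequence is nonincreasing, with $a_n\le1/n$ and $\sum a_n=\infty$.

Suppose that $N_1,\dots,N_k$ have been chosen. The rational function $S_{N_k}$ vanishes at $0$, so it is nonconstant by (2.4). Let $d$ be its degree, and pick $t\le2^{-k}$ with $d\varphi(t)\le2^{-k}$. There is $\varepsilon_k\in(0,\varepsilon_{k-1}/2]$ such that, for every $w$, the set
$$E_k(w)=\{\xi\in\mathbb T:|S_{N_k}(\xi)-w|\le2\varepsilon_k\}$$
is covered by $d$ arcs of length $t$. Otherwise there would be counterexamples with tolerances tending to $0$ and values $w$ converging to some $w_*$. But these sets eventually lie in the open arcs of length $t$ centred at the at most $d$ solutions of $S_{N_k}=w_*$ on $\mathbb T$.

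Now let $N\ge\max(2N_k,2/\varepsilon_k)$ be a candidate for $N_{k+1}$, and put $E_k'=\{|S_N-S_{N_k}|>\varepsilon_k\}$. By (5.1), $|S_N-S_{N_k}|>\varepsilon_k/2$ on every arc of $\mathcal D_N$ that meets $E_k'$. The new coefficients have $\ell^2$-norm at most $N^{-1/2}$. By Lemma 5(a), these arcs have cost at most
$$C\psi(\Lambda^{-N})e^{-c\varepsilon_k^2N}.$$
The hypothesis on $\varphi$ gives $\psi(\Lambda^{-N})\le e^{o(N)}$. So we can choose $N_{k+1}=N$ to make this cost at most $2^{-k}$.

If $\xi\in A(w)$ lies outside $E_j'$ for all $j\ge k$, then $|S_{N_k}(\xi)-w|\le\sum_{j\ge k}\varepsilon_j\le2\varepsilon_k$. Hence, for every $k$,
$$A(w)\subset E_k(w)\cup\bigcup_{j\ge k}E_j'.$$
The resulting covers have cost at most $3\cdot2^{-k}$, and their mesh tends to zero. ∎

## 6. A local limit theorem

### 6.1. Characteristic functions

**Lemma 9.** *There is $\varepsilon_*=\varepsilon_*(f)>0$ with the following property. If $v\in\ell^2$, $\|v\|_\infty\le\varepsilon_*$, $T=\sum v_nf^n$ and $y\in\mathbb D$, then*
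$$\Big|\int e^{i\operatorname{Re}T}d\omega_y\Big|\le\frac{Ce^{-c\|v\|_2^2}}{(1-|y|)^2},\qquad\Big|\int e^{i\operatorname{Re}T}d\omega_y-e^{-\|T\|_2^2/4}\Big|\le\frac{C\|v\|_\infty(1+\|v\|_2^2)}{(1-|y|)^2}.$$

*Proof.* Write $\langle h\rangle=\int h\,dm$ and $[h]^2=\sum k^2|\hat h(k)|^2$. The functions with $[h]<\infty$ form the Banach algebra $W=W^{1,2}(\mathbb T)$. Define $\mathcal L$ on $L^2(m)$ by $\langle g\,\mathcal Lh\rangle=\langle(g\circ f)\,h\rangle$. Then
$$\mathcal L1=1,\qquad\langle\mathcal Lh\rangle=\langle h\rangle,\qquad\mathcal LY=\mathcal L\bar Y=0,$$
and $\mathcal L((g\circ f)h)=g\,\mathcal Lh$ for bounded $g$.

*Step 1: there is $\vartheta<1$ with $[\mathcal Lh]\le\vartheta[h]$.* Let $g$ be a trigonometric polynomial of mean zero, and put $\ell(r)=(r+\lambda)/(1+\lambda r)$. By (2.1), $f$ maps the disc of radius $r$ into the disc of radius $r\ell(r)$. Littlewood's subordination theorem, applied to the squared modulus of the harmonic extension of $g$, gives
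$$\sum_{k\ne0}|\widehat{g\circ f}(k)|^2r^{2|k|}\le\sum_{k\ne0}|\hat g(k)|^2r^{2|k|}\ell(r)^{2|k|}.$$
Put $r=e^{-x}$ and integrate against $4x\,dx$ on $(0,\infty)$. We have $\int_0^\infty4xe^{-2|k|x}dx=k^{-2}$, and the range $x\ge1/|k|$ carries the fraction $3e^{-2}$ of this integral. On that range $1-r\ge1/(2|k|)$. Since $\ell(r)\le1-(1-\lambda)(1-r)/2$, we get $\ell(r)^{2|k|}\le e^{-(1-\lambda)/2}$ there. Hence
$$\sum_{k\ne0}\frac{|\widehat{g\circ f}(k)|^2}{k^2}\le\vartheta^2\sum_{k\ne0}\frac{|\hat g(k)|^2}{k^2},\qquad\vartheta^2=1-3e^{-2}\big(1-e^{-(1-\lambda)/2}\big).$$
As $g\circ f$ has mean zero, the claim follows by duality.

*Step 2: perturbation.* For $\zeta\in\mathbb C$ put
$$\mathcal L_\zeta h=\mathcal L\big(e^{i\operatorname{Re}(\zeta Y)}h\big)=e^{-i\operatorname{Re}(\zeta\beta\,\mathrm{id})}\,\mathcal L\big(e^{i\operatorname{Re}(\zeta\,\mathrm{id})}h\big).$$
The second formula shows that $\mathcal L_\zeta$ is a bounded operator on $W$ depending smoothly on $\zeta$. The first gives $\mathcal L_\zeta1=1+O(|\zeta|^2)$ in $W$, because $\mathcal LY=\mathcal L\bar Y=0$. Since $\langle Y\rangle=\langle Y^2\rangle=0$, it also gives
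$$\langle\mathcal L_\zeta1\rangle=1-\gamma|\zeta|^2+O(|\zeta|^3),\qquad\gamma=(1-\lambda^2)/4.$$
Splitting $h$ into its mean and its mean-zero part, we obtain for $|\zeta|\le1$
$$\langle\mathcal L_\zeta h\rangle=e^{-\gamma|\zeta|^2}\langle h\rangle+O\big(|\zeta|^3|\langle h\rangle|+|\zeta|[h]\big),\tag{6.1}$$
$$[\mathcal L_\zeta h]\le C_2|\zeta|^2|\langle h\rangle|+(\vartheta+C_2|\zeta|)[h].\tag{6.2}$$
Use the norm $\|h\|_*=|\langle h\rangle|+\frac\gamma{4C_2}[h]$. By (6.1) and (6.2),
$$\|\mathcal L_\zeta h\|_*\le\big(1-\tfrac34\gamma|\zeta|^2+C|\zeta|^3\big)|\langle h\rangle|+(\vartheta+C|\zeta|)\tfrac\gamma{4C_2}[h]\le e^{-\gamma|\zeta|^2/2}\|h\|_*\tag{6.3}$$
for all sufficiently small $|\zeta|$.

*Step 3: iteration.* Let $h_0=P_y$ and $h_{n+1}=\mathcal L_{\tilde v_n}h_n$. Then $\langle h_0\rangle=1$, $\|h_0\|_*\le C(1-|y|)^{-2}$, and
$$\langle h_{N+1}\rangle=\int\exp\Big(i\operatorname{Re}\sum_{n\le N}\tilde v_nY_n\Big)d\omega_y\longrightarrow\int e^{i\operatorname{Re}T}d\omega_y.$$
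For small $\varepsilon_*$, the first estimate follows from (6.3), which also gives $\|h_n\|_*\le\|h_0\|_*$. Summing (6.2) then gives $\sum_n[h_n]\le C\|h_0\|_*(1+\|v\|_2^2)$. The second estimate follows by iterating (6.1), since $\gamma\|\tilde v\|_2^2=\|T\|_2^2/4$. ∎

### 6.2. Densities

From now on assume the hypotheses of Theorem 3. Constants may depend on $f$ and $(a_n)$, but not on $w$.

Choose $H\ge1$ with $n|a_n|^2\le Hr_n^2$ for all $n$. Then $r_{n-1}^2\le(1+H/n)r_n^2$, and hence
$$r_n^2\le(N/n)^Hr_N^2\quad(1\le n\le N),\qquad\sup_{n\ge N}|a_n|\le\frac{\sqrt H\,r_N}{\sqrt N},\qquad b_N\le\frac{Cr_N}{\sqrt N}.\tag{6.4}$$
For the last inequality, use $|a_n|\le\sqrt H(N/n)^{(H+1)/2}r_N/\sqrt N$ and $N/n\le N-n+1$.

Put $\sigma_M=\|F-S_M\|_{L^2(m)}$. By (2.4), $\sigma_M\asymp r_M$. Part (c) below is a local form of the central limit theorem for tails in [NS].

**Lemma 10.** *For each $z\in\mathbb D$, the law of $F$ under $\omega_z$ has a continuous density $u(z,\cdot)$. It has the following properties.*

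*(a) For each $w$, the function $u(\cdot,w)$ is nonnegative and harmonic. If $|f^N(z)|\le1/2$, then $u(z,w)=\int u(z',w)\,\Pi_N(z,dz')$.*

*(b) If $z\in\Gamma_M$, then $u(z,w)\le Cr_M^{-2}$ and $|\nabla_wu(z,w)|\le Cr_M^{-3}$.*

*(c) Fix $\rho\in[1/2,1)$. As $M\to\infty$, uniformly in $w$ and in $z$ with $|f^M(z)|=\rho$,*
$$\pi\sigma_M^2\,u(z,w)=\exp\big(-|w-S_M(z)|^2/\sigma_M^2\big)+o(1).$$

*(d) For each $\varepsilon>0$, $\sup\{u(z,w):z\in\Gamma_M,\ |w-S_M(z)|\ge\varepsilon\}\to0$ as $M\to\infty$.*

*Proof.* Let $\chi_z(\zeta)=\int e^{i\operatorname{Re}(\bar\zeta F)}d\omega_z$. If $|f^N(z)|=1-\delta\ge1/2$, then (2.2) gives $\int|S_N-S_N(z)|\,d\omega_z\le\sqrt{2\delta}\,b_N$. Therefore
$$e^{-i\operatorname{Re}(\bar\zeta S_N(z))}\chi_z(\zeta)=\int e^{i\operatorname{Re}T}d\omega_{f^N(z)}+O\big(\sqrt\delta\,|\zeta|b_N\big),\qquad T=\sum_{n\ge1}\bar\zeta a_{N+n}f^n.\tag{6.5}$$

We claim that for $\rho\in[1/2,1)$, $M\ge1$ and $|f^M(z)|\le\rho$,
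$$|\chi_z(\zeta)|\le C_\rho\exp\big(-c(|\zeta|r_M)^{2/(H+1)}\big).\tag{6.6}$$
We may assume that $x:=|\zeta|r_M\ge1$. Let $N\ge M$ be the least integer with $\sqrt H\,|\zeta|r_N\le\varepsilon_*\sqrt N$, and put $X=|\zeta|^2r_N^2$. By (6.4), Lemma 9 applies to the series $T$ in (6.5), and $|\zeta|b_N\le C$.

For $0<\delta\le1-\rho$, (2.5) expresses $\chi_z(\zeta)$ as an average of $\chi_{z'}(\zeta)$ over points with $|f^N(z')|=1-\delta$. So
$$|\chi_z(\zeta)|\le C\delta^{-2}e^{-cX}+C\sqrt\delta.$$
Taking $\delta=(1-\rho)e^{-cX/4}$ gives $|\chi_z(\zeta)|\le C_\rho e^{-cX/8}$.

If $N=M$, then $X=x^2$. If $N>M$, the minimality of $N$ and (6.4) give $X\ge cN$, and then $x^2\le N^HX\le CX^{H+1}$. In both cases (6.6) follows.

By (6.6) and Fourier inversion, the law has the continuous density
$$u(z,w)=(2\pi)^{-2}\int_{\mathbb C}\chi_z(\zeta)e^{-i\operatorname{Re}(\bar\zeta w)}\,d^2\zeta.$$
The function $\chi_z(\zeta)$ is harmonic in $z$, and the bound (6.6) is uniform on compact subsets of $\mathbb D$ and on each $\Gamma_N$. So (a) follows from Fubini's theorem and (2.5). Part (b) follows directly from (6.6).

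For (c), use (6.5) with $N=M$ and $\zeta=\eta/\sigma_M$, where $\eta\in\mathbb C$ is fixed. Then $\|T\|_2=|\eta|$, while $|\zeta|b_M$ and all the coefficients of $T$ are $O(|\eta|/\sqrt M)$. By Lemma 9, the left side of (6.5) tends to $e^{-|\eta|^2/4}$, uniformly in $z$. Dominated convergence in the inversion formula, justified by (6.6), gives (c).

For (d), let $z\in\Gamma_M$. By (2.2), $\|f^n-f^n(z)\|_{L^8(\omega_z)}\le2q^{M-n}$ for $n\le M$. Together with Lemma 5(a) and $\omega_{f^M(z)}\le3m$, this gives
$$\|F-S_M(z)\|_{L^8(\omega_z)}\le2b_M+Cr_M\le Cr_M.$$
Suppose that $|w-S_M(z)|\ge\varepsilon$, and let $U=u(z,w)$. By (b), $u(z,\cdot)\ge U/2$ on a disc about $w$ of radius $cUr_M^3\le Cr_M$. For large $M$ this radius is less than $\varepsilon/2$. Markov's inequality then gives $cU^3r_M^6\le C\varepsilon^{-8}r_M^8$, so $U^3\le C\varepsilon^{-8}r_M^2\to0$. ∎

## 7. Proof of Theorem 3

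The density in the theorem is $p(w)=u(0,w)$. By the minimum principle, $u(\cdot,w)$ is either identically zero or positive throughout $\mathbb D$. The function $\psi(t)=r^{-2}_{\lceil\log(1/t)\rceil}$ is nonincreasing. By (6.4), $\psi(t)\asymp r_N^{-2}$ whenever $N\asymp\log(1/t)$.

### Part (b)

Use the chain from the proof of Theorem 1, with a fixed large $L$. By (6.4), $s_k+e_k=o(r_{N_k})$. Lemma 8 then gives infinitely many $k$ with $|w-S_{N_k}(z_k)|\le\sigma_{N_k}$. By Lemma 10(c), $u(z_k,w)>0$ for large such $k$. Hence $p(w)>0$.

### Part (a)

Assume that $p(w)>0$. Let $\mathbb P$ be the law of the chain with $z_0=0$ in which $z_{N+1}$ is chosen according to $\Pi_{N+1}(z_N,\cdot)$. Let $\mathbb Q$ be the law of the chain with $z_0=0$ and transitions
$$\frac{u(z',w)}{u(z_N,w)}\,\Pi_{N+1}(z_N,dz').$$
These are probability kernels by Lemma 10(a). On $\sigma(z_1,\dots,z_N)$,
$$\frac{d\mathbb Q}{d\mathbb P}=\frac{u(z_N,w)}{p(w)}\le\frac{Cr_N^{-2}}{p(w)}\le\frac{CN^H}{p(w)}.\tag{7.1}$$

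The sequence $1/u(z_N,w)$ is a positive $\mathbb Q$-martingale, so it is almost surely bounded. Lemma 10(d) now implies that $S_N(z_N)\to w$, $\mathbb Q$-almost surely.

By (2.7) and (7.1), the $\mathbb Q$-probability that $z_{N+1}$ is not $(N,N^{H+1})$-linked to $z_N$ is at most $CN^{-H-2}/p(w)$. This is summable. So for some $M$, the event $\Omega$ that these links exist for all $N\ge M$ has $\mathbb Q(\Omega)\ge1/2$.

On $\Omega$, Lemma 6 shows that $z_N$ converges to a regular point $\xi$, with
$$|f^n(\xi)-f^n(z_N)|\le CN^{H+1}q^{N-n}\qquad(0\le n\le N,\ N\ge M).\tag{7.2}$$
Use (7.2) for $n\le N-N^{1/3}$, and $|a_n|\le Cn^{-1/2}$ for the remaining $n\le N$. This gives
$$|S_N(\xi)-S_N(z_N)|\le CN^{H+2}q^{N^{1/3}}+CN^{-1/6}\to0.$$
So the measure $\mu(E)=\mathbb Q(\Omega\cap\{\xi\in E\})$ satisfies $\mu(A(w))\ge1/2$.

Let $J$ be an arc of sufficiently small length $t$, and put $N=\lceil2\log t/\log q\rceil$. By (7.2) with $n=0$, we have $|\xi-z_N|\le t$ on $\Omega$. By (7.1) and (2.6),
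$$\mu(J)\le\frac{Cr_N^{-2}\,t}{p(w)}\le\frac{C\varphi(t)}{p(w)},$$
where $C$ does not depend on $M$ or $w$. The mass distribution principle gives $\mathcal H^\varphi(A(w))\ge p(w)/(2C)$.

### Part (c)

Let $f$ be a finite Blaschke product, with $\Lambda$ and $\mathcal D_N$ as in Section 5.

*Step 1: outside a null set, the partial sums come within $Cr_M$ of their limit infinitely often.*

For $j\ge1$, let $M_j$ be the least $M\ge1$ with $r_M\le2^{-j}$. By (6.4), $r_{M_j}\asymp2^{-j}$. Put $X_j=2^j(S_{M_{j+1}}-S_{M_j})$. Its coefficients have $\ell^2$-norm at most $1$. We have
$$\sum_{j=1}^K|X_j|\le\sqrt2\max_{\epsilon_j\in\{\pm1,\pm i\}}\Big|\sum_{j=1}^K\epsilon_jX_j\Big|.$$
By Lemma 5(a), for a large constant $R$,
$$m\Big\{\sum_{j\le K}|X_j|>(R-1)K\Big\}\le C4^Ke^{-c(R-1)^2K}\le C8^{-K}.$$
By (5.1), this set contains every arc of $\mathcal D_{M_{K+1}}$ that meets $E_K=\{\sum_{j\le K}|X_j|>RK\}$. Since $\psi(\Lambda^{-M_{K+1}})\le C4^K$, these arcs have cost at most $C2^{-K}$. So $E=\limsup E_K$ satisfies $\mathcal H^\varphi(E)=0$.

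Let $\xi\in A(w)\setminus E$. Then $2^k|w-S_{M_k}(\xi)|\le\sum_{l\ge0}2^{-l}|X_{k+l}(\xi)|$. For large $K$, summing over $k\le K$ gives
$$\sum_{k=1}^K2^k|w-S_{M_k}(\xi)|\le\sum_{l\ge0}2^{-l}R(K+l)=2R(K+1).$$
So infinitely many terms on the left are at most $3R$. Hence
$$|w-S_M(\xi)|\le Cr_M\quad\text{for infinitely many }M,\tag{7.3}$$
with $C$ independent of $\xi$ and $w$.

*Step 2: passing to points in the disc.*

The rational map $f$ has no critical points on $\mathbb T$. It satisfies $|f(z)|\le|z|$ inside the circle and $|f(z)|\ge|z|$ outside. So there is $\delta_0\in(0,1/4)$ such that the critical values of all iterates are at distance at least $2\delta_0$ from $\mathbb T$. Put $\rho=1-\delta_0$.

Given $\xi\in\mathbb T$ and $M$, let $\eta=f^M(\xi)$. Let $g$ be the inverse branch of $f^M$ on the disc $D(\eta,2\delta_0)$ with $g(\eta)=\xi$, and put $z=g(\rho\eta)$. Thus $|f^M(z)|=\rho$.

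For $0\le n\le M$, the function $g_n=f^n\circ g$ is univalent and maps $D(\rho\eta,\delta_0)$ into $\mathbb D$. Koebe's distortion and one-quarter theorems give
$$|f^n(z)-f^n(\xi)|\le C|g_n'(\eta)|\le C'(1-|f^n(z)|).$$
Using (2.2) and $|g'(\eta)|\ge\Lambda^{-M}$, we obtain
$$|z-\xi|\le C(1-|z|),\qquad c\Lambda^{-M}\le1-|z|\le\kappa^M,\qquad|S_M(z)-S_M(\xi)|\le Cb_M.$$
Combine this with (6.4), (7.3) and Lemma 10(c). For every $\xi\in A(w)\setminus E$ we get a sequence of points $z\to\xi$ with
$$|z-\xi|\le C(1-|z|),\qquad u(z,w)\ge c\,\psi(1-|z|).\tag{7.4}$$

*Step 3: a density estimate.*

By Herglotz's theorem, $u(\cdot,w)$ is the Poisson integral of a positive measure $\nu$ on $\mathbb T$ of total mass $p(w)$. Let $I(\xi,t)$ be the arc with centre $\xi$ and normalised length $\min(t,1)$, and put
$$\Theta(\xi)=\limsup_{t\to0}\frac{\nu(I(\xi,t))}{\varphi(t)}.$$
For $z$ as in (7.4) and $t=1-|z|$, the usual estimate of the Poisson kernel gives
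$$u(z,w)\le\frac Ct\sum_{j\ge0}4^{-j}\,\nu(I(\xi,2^jt)).$$
For any fixed $t_0>0$, the terms with $2^jt>t_0$ contribute $O(t)$. For the other terms, $\varphi(2^jt)\le2^j\varphi(t)$ because $\psi$ is nonincreasing. Hence $\limsup u(z,w)/\psi(t)\le C\Theta(\xi)$. By (7.4), $\Theta\ge c$ on $A(w)\setminus E$.

So every point of $A(w)\setminus E$ is the centre of arbitrarily short arcs $J$ with $\nu(J)\ge\frac c2\varphi(m(J))$. By the $5r$-covering lemma, there are disjoint arcs $J_i$ of this kind, as short as we like, whose fivefold dilates cover $A(w)\setminus E$. The cost of this cover is
$$\sum_i\varphi(5m(J_i))\le5\sum_i\varphi(m(J_i))\le C\nu(\mathbb T)=Cp(w).$$
Since $\mathcal H^\varphi(E)=0$, we conclude that $\mathcal H^\varphi(A(w))\le Cp(w)$. ∎
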